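\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\loc}{\mathrm{loc}}

\title{Theta-functional solutions of the universal hierarchy\\ on arbitrary Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theta-functional solutions of the universal hierarchy from compact curves to all Riemann surfaces, with no condition on the genus or on the ideal boundary. The theta series is summed to a measure, and the tau-function is a Radon--Nikodym derivative times the exponential of a quadratic form. It solves the hierarchy for almost every characteristic. A non-parabolic surface gives, in addition, a solution of the multi-component Toda hierarchy. For regular non-parabolic surfaces we find a necessary and sufficient condition for the construction to converge uniformly in the characteristic. Under this condition the solutions are almost periodic.
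\end{abstract}

\tableofcontents

\section{Introduction}

Riemann theta-functions have been a source of exact solutions to soliton equations since the work of Its and Matveev on the KdV equation \cite{IM} and of Krichever on the Kadomtsev--Petviashvili (KP) equation \cite{K77}. In the bilinear formalism \cite{DJKM} such a solution is described by a tau-function, which is the theta-function of a compact curve times the exponential of a quadratic form. Krichever and Zabrodin \cite{KZ} proved this formula for the universal hierarchy, which contains the multi-component KP and Toda hierarchies. Their spectral data are a smooth compact curve, marked points with local parameters, and a point of the Jacobian.

Two routes to infinite genus are known. The first keeps the theta series and restricts the surface so that the series converges. It goes back to McKean and Trubowitz \cite{MT}; see also \cite{D}. Its most complete form is the theory of Feldman, Kn\"orrer and Trubowitz \cite{FKT}. That theory treats parabolic surfaces made of plane domains and thin handles, subject to a list of geometric hypotheses. The second route, due to Sodin and Yuditskii \cite{SY}, replaces theta-functions by reproducing kernels of character-automorphic Hardy spaces; see also \cite{VY,EVY}. It needs the Widom condition. To our knowledge it has been applied to soliton equations only in the hyperelliptic, $(1+1)$-dimensional case.

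Our purpose is to remove the conditions on the surface. To any open Riemann surface $X$ with $n$ marked points we attach a theta series indexed by $H_1(X,\ZZ)$. It need not converge, but it is always the Fourier series of a measure. Theorem \ref{main} states that the quotient of two such measures, times the exponential of a quadratic form, is a tau-function for almost every characteristic. A compact curve with one point removed gives back the solutions of \cite{KZ}. A surface of infinite genus gives solutions which come from no compact curve. If $X$ is non-parabolic, that is, has a Green function, the tau-function extends to $2n$ components and so solves the $n$-component Toda hierarchy.

Theorem \ref{ap} says when ``almost every'' can be replaced by ``every, uniformly''. For a regular non-parabolic surface this happens exactly under the condition known as the Widom property with the direct Cauchy theorem. The solutions are then almost periodic, with frequency module $H_1(X,\ZZ)$. This carries the construction of \cite{SY} to surfaces which need not be hyperelliptic and to any number of components. Our marked points are interior points of $X$. We do not treat marked points at which handles accumulate, as in \cite{MT,FKT}.

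Several ingredients are borrowed. Theta-functions of doubles and their Szeg\H o kernels are from Fay \cite{Fay}. Gaussian sums over homology are familiar from bosonization \cite{AMV}, and the Fock model of theta-functions is classical \cite{Mum}. The main new step is an exact relation: the theta-function of a subsurface is obtained from the theta measure of $X$ by adding Gaussian noise to the characteristic. It was suggested by the Markov property of the Gaussian free field \cite{Sh}.

Section 2 recalls the hierarchy. Section 3 collects facts on Riemann surfaces and treats bordered ones. The theta measure is constructed in section 4. Section 5 contains the main theorem, and section 6 the almost periodic case. Open questions are listed in section 7.

\section{The universal hierarchy}

The $m$-component hierarchy has complex variables $s_a$ and $t_{a,j}$, where $1\le a\le m$, $j\ge1$ and $\sum_a s_a=0$. We assume that they lie in one of the polydiscs
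\[
\PP(C,r)=\{|s_a|\le C,\ |t_{a,j}|\le Cr^j\},\qquad C>0,\quad 0<r<1 .
\]
A function is called \emph{entire} if it is a power series in the continuous variables which converges absolutely on every polydisc. Put $\xi(t_a,k)=\sum_jt_{a,j}k^j$. Let $[k^{-1}]_c$ denote the shift of each $t_{c,j}$ by $k^{-j}/j$, and $1_c$ the shift of $s_c$ by $1$.

For $s-s'\in\ZZ^m$ and indices $a,b$ put $q_c=s_c-s'_c+\delta_{ac}+\delta_{bc}$. The hierarchy is the set of relations
\begin{multline}\label{bil}
\sum_{c=1}^m(-1)^{q_1+\dots+q_c}\oint k^{q_c-2}e^{\xi(t_c-t'_c,k)}\,
\tau\bigl(s+1_a-1_c,\,t-[k^{-1}]_c\bigr)\\
\times\tau\bigl(s'+1_c-1_b,\,t'+[k^{-1}]_c\bigr)\,dk=0 .
\end{multline}
This is the basic bilinear relation of \cite{KZ}, divided by the common factor $\exp i\pi(\sum_{c\le a}s_c-\sum_{c\le b}s'_c)$. The contour is a circle with $1<|k|<1/r$. If $t-t'$ has finitely many nonzero entries, any larger circle can be used.

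Suppose that $a,b\le n<m$ and that the primed and unprimed variables agree for $c>n$. Then the terms with $c>n$ vanish. So freezing the last $m-n$ components, with $\sum_{c>n}s_c=0$, gives a solution of the $n$-component hierarchy.

We regard the variables as linear functionals. Let $P_a$ be marked points of a Riemann surface. Let the local parameters $z_a=1/k_a$ map disjoint neighborhoods $D_a$ onto the unit disc. For $f=\sum_j f_jz_a^j$ put
\[
v_a(f)=s_af_0+\sum_{j\ge1}j\,t_{a,j}f_j,\qquad v=\sum_a v_a .
\]
The shift by $1_c$ and $[k^{-1}]_c$ adds to $v$ the evaluation $\delta_x$ at the point $x\in D_c$ with $z_c(x)=1/k$.

\section{Preliminaries on Riemann surfaces}

\paragraph{Compact curves.}
Let $\Gamma$ be a compact curve with canonical cycles $\mathsf a_j,\mathsf b_j$, period matrix $T$, theta-function $\theta$ and prime form $E$ \cite{Fay}. Let $\mathcal U$ be a simply connected domain containing all $D_a$, and $A$ the Abel map on $\mathcal U$. Choose a half-differential $\phi$ without zeros on $\mathcal U$ and put $\mathcal E(x,y)=E(x,y)\phi(x)\phi(y)$. With any branches of the logarithms, define
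\begin{equation}\label{L}
\mathcal L_{\mathcal E}(v)=\frac12\sum_av_a\otimes v_a\Bigl(\log\frac{\mathcal E(x,y)}{z_a(x)-z_a(y)}\Bigr)
+\sum_{a>b}v_a\otimes v_b\bigl(\log\mathcal E(x,y)\bigr).
\end{equation}
The next statement is the theorem of \cite{KZ}, written with the prime form. We include the proof to fix the signs.

\begin{proposition}\label{compact}
For every $Z$ the function $e^{\mathcal L_{\mathcal E}(v)}\theta(Z+v(A))$ satisfies \eqref{bil}.
\end{proposition}

\begin{proof}
Put $u=v-v'+\delta_{P_a}+\delta_{P_b}$. Its $s$-variables are the integers $q_c$, and $u(1)=2$. The two arguments in the $c$-th term are $v+\delta_{P_a}-\delta_x$ and $v'-\delta_{P_b}+\delta_x$. We have
\[
u_c\bigl(\log(z_c(x)-z_c(\cdot))\bigr)=-q_c\log k-\xi(t_c-t'_c,k).
\]
Expanding the quadratic form, we find that the product of the two exponentials is
\[
C\,(-1)^{q_{c+1}+\dots+q_m}k^{-q_c}e^{-\xi(t_c-t'_c,k)}\,\frac{\phi(x)^2}{dz_c}\,e^{-u(\log\mathcal E(x,\cdot))},
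\]
where $C$ does not depend on $c$ or $x$. Hence each integrand in \eqref{bil}, with its sign, equals $-C$ times
\[
\phi(x)^2e^{-u(\log\mathcal E(x,\cdot))}\,\theta\bigl(Z+v(A)+A(P_a)-A(x)\bigr)\,\theta\bigl(Z+v'(A)-A(P_b)+A(x)\bigr).
\]
Since $u(1)=2$, the first two factors form a constant multiple of $e^{-u(\log E(x,\cdot))}$. This is a differential in $x$. It is single-valued along $\mathsf a_j$, and along $\mathsf b_j$ it acquires the factor $\exp(2\pi iT_{jj}+4\pi iA_j(x)-2\pi iu(A_j))$. The product of theta-functions acquires the inverse factor. So the integrand is a single-valued holomorphic differential on the part of $\Gamma$ bounded by the contours, and Cauchy's theorem applies.
\end{proof}

\paragraph{Harmonic differentials.}
From now on $X$ is a connected open Riemann surface. Fix an exhaustion $R_1\Subset R_2\Subset\cdots$ by domains with analytic boundary such that $X\setminus R_N$ has no compact components. All homology is integral. The groups $H_1(R_N)$ are then subgroups of $H_1(X)$, and they exhaust it.

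On square-integrable 1-forms put $\langle\omega,\omega'\rangle=\int\omega\wedge*\omega'$, extended bilinearly to complex forms. Let $\Pi$ and $\Pi_N$ be the orthogonal projections onto the closures of $dC_c^\infty(X)$ and $dC_c^\infty(R_N)$. Then $\Pi_N\to\Pi$ strongly.

For a cycle $\gamma$ let $\sigma_\gamma$ be a smooth closed form, supported near $\gamma$, with $\int_\gamma\omega=\int\sigma_\gamma\wedge\omega$ for all closed $\omega$. Put
\[
\eta_\gamma=\sigma_\gamma-\Pi\sigma_\gamma,\qquad
\eta^N_\gamma=\sigma_\gamma-\Pi_N\sigma_\gamma,\qquad
\kappa^N_\gamma=(\Pi-\Pi_N)\sigma_\gamma ,
\]
where the last two are defined for $\gamma$ in $R_N$. These forms depend only on the homology class. The form $\eta_\gamma$ is harmonic on $X$, and $\eta_\gamma^N$ is harmonic on $R_N$. We have
\begin{equation}\label{pyth}
\int\eta_\gamma\wedge\eta_{\gamma'}=\gamma\cdot\gamma',\qquad
\|\eta^N_\gamma\|^2=\|\eta_\gamma\|^2+\|\kappa^N_\gamma\|^2,\qquad \|\kappa^N_\gamma\|\to0 .
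\end{equation}
The number $\|\eta_\gamma\|^2$ is the extremal length of the class $\gamma$ \cite{Ac}. We write $\Pi_N\sigma_\gamma=df^N_\gamma$ with $f^N_\gamma=0$ on $\partial R_N$.

\paragraph{Characteristics.}
A \emph{characteristic} is a map $\chi$ from $H_1(X)$ to the unit circle with
\[
\chi(\gamma+\gamma')=(-1)^{\gamma\cdot\gamma'}\chi(\gamma)\chi(\gamma').
\]
Characteristics form a compact connected space $\J$. The group of unitary characters of $H_1(X)$ acts on it simply transitively, so $\J$ has a Haar probability measure $d\chi$. Let $\J_N$ be the same space for $R_N$. The restriction map $\J\to\J_N$ is onto.

\paragraph{The times.}
Fix marked points $P_1,\dots,P_n$ and a disc $B\Subset R_1$ with coordinate $w$ such that $D_a\Subset B$. Cycles are always drawn outside $\overline B$, so that $\sigma_\gamma=0$ on $B$.

The components $n+1,\dots,2n$ are attached to the mirror points $\bar P_a$, with local parameters $\bar z_a$. Their variables $\tilde s,\tilde t$ define a functional $\tilde v$ on antiholomorphic functions in $B$. We write $V=(v,\tilde v)$ and require that
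\[
\nu=\sum_as_a=-\sum_a\tilde s_a\ \in\ZZ .
\]
The relations \eqref{bil} with $m=2n$ preserve this condition. The pair $V$ acts on harmonic functions in $B$ by
\[
V(f+\bar g)=v(f)-\tilde v(\bar g),\qquad f,g\ \text{holomorphic}.
\]
This is well defined, and $V(1)=\nu$. We call $V$ \emph{neutral} if $\nu=0$. We call it \emph{real} if $\tilde s=-\bar s$ and $\tilde t=-\bar t$. Evaluation at $x\in B$ is denoted by $V_x$. Thus $V_P$, where $P=P_1$, is the point with $s_1=-\tilde s_1=1$ and all other variables zero.

Let $G_N$ be the Green function of $R_N$, and put $g_N(x,y)=G_N(x,y)+\log|w(x)-w(y)|$ on $B\times B$. Define
\begin{gather}
Q_N(V)=V\otimes V(g_N),\qquad \beta_V^N(\gamma)=e^{-2\pi iV(f^N_\gamma)},\nonumber\\
\theta_N(\chi,V)=\sum_{\gamma\in H_1(R_N)}\chi(\gamma)\,\beta^N_V(\gamma)\,e^{-\frac\pi2\|\eta^N_\gamma\|^2},\qquad
\theta_N(\chi)=\theta_N(\chi,0).\label{thetaN}
\end{gather}
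Let $\mathcal L_0$ be the form \eqref{L} for the function $w(x)-w(y)$, and let $\bar{\mathcal L}_0$ be the form with conjugate coefficients. The factor
\[
\tau^{\loc}(V)=i^{\nu^2}\exp\bigl(\mathcal L_0(v)+\bar{\mathcal L}_0(\tilde v)\bigr)
\]
depends only on the data in $B$.

\paragraph{Doubles.}

\begin{proposition}\label{double}
The map $\beta_V^N$ is a homomorphism $H_1(R_N)\to\mathbb C^*$. For every $\chi\in\J_N$ the function $\tau^{\loc}(V)e^{-Q_N(V)}\theta_N(\chi,V)$ solves the $2n$-component hierarchy.
\end{proposition}

\begin{proof}
We omit $N$ and apply Proposition \ref{compact} to the Schottky double $\Gamma$ of $R$, with involution $x\mapsto\bar x$. Join $B$ to $\partial R$ by a thin strip, and let $\mathcal U$ be the union of the result with its mirror image. Choose a coordinate $\varpi$ on $\mathcal U$ with $\varpi(\bar x)=\overline{\varpi(x)}$ and $\operatorname{Im}\varpi>0$ in $R$. Take $\phi=\sqrt{d\varpi}$, and start the Abel map on $\mathcal U\cap\partial R$.

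\emph{The theta-function.} Let $\gamma_j$ be a basis of $H_1(R)$. Let $\mathsf r_j$ be the dual basis of relative cycles, drawn outside $\mathcal U$. Then
\[
\mathsf a_j=\mathsf r_j-\bar{\mathsf r}_j,\qquad \mathsf b_l=\gamma_l+\sum_{j<l}(\gamma_j\cdot\gamma_l)\,\mathsf a_j
\]
is a canonical basis on $\Gamma$. The form $\eta_j=\eta^N_{\gamma_j}$ extends to a harmonic form on $\Gamma$ which is odd under the involution, and $*\eta_j$ is even. Hence $\omega_j=\frac12(\eta_j+i*\eta_j)$ are the normalized holomorphic differentials, and
\[
T_{jl}=\tfrac12\,\gamma_j\cdot\gamma_l+\tfrac i2\langle\eta_j,\eta_l\rangle\qquad(j\le l).
\]
For $\gamma=\sum p_j\gamma_j$ and real $Z$ we get $e^{\pi i(p,Tp)+2\pi i(p,Z)}=\chi(\gamma)e^{-\frac\pi2\|\eta^N_\gamma\|^2}$, where
\[
\chi(\gamma)=(-1)^{\sum_{j<l}p_jp_l\,\gamma_j\cdot\gamma_l}e^{2\pi i(p,Z)} .
\]
As $Z$ varies, $\chi$ runs over $\J_N$.

The function $F=(p,A)$ satisfies $F(\bar x)=-\overline{F(x)}$. So $v+\tilde v$ takes on it the value $V(F+\bar F)$. On $B$ the function $F+\bar F$ equals $-f_\gamma$ plus the integral of $\sigma_\gamma$ along the strip, which is an integer. Since $\nu\in\ZZ$, it follows that $e^{2\pi iV(F+\bar F)}=\beta_V^N(\gamma)$. This proves the first claim and identifies the theta-function with \eqref{thetaN}.

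\emph{The quadratic form.} The involution preserves the span of the $\mathsf a$-cycles, and hence the normalized bidifferential $d_xd_y\log E$. The symmetric function $\log[\mathcal E(x,y)/(\varpi(x)-\varpi(y))]$ vanishes on the diagonal, so it is determined by its mixed derivative. Therefore $\mathcal E(\bar x,\bar y)=\overline{\mathcal E(x,y)}$.

The differentials $-2\partial_xG$ and $d_x\log[\mathcal E(x,y)/\mathcal E(x,\bar y)]$ have the same poles and residues on $\Gamma$, and zero $\mathsf a$-periods. Comparing boundary values, we get $G=-\log|\mathcal E(x,y)/\mathcal E(x,\bar y)|$. For $x,y\in B$ write
\[
\mathcal E(x,y)=(w(x)-w(y))e^{L(x,y)},\qquad \mathcal E(\bar y,x)=-ie^{L'(x,y)} .
\]
The kernel $i\mathcal E(\bar y,x)$ is Hermitian. It has no zeros on the diagonal in $\mathcal U\cap R$ and is positive there near $\partial R$. So we may take $L'(y,x)=\overline{L'(x,y)}$. Then $g=\operatorname{Re}(L'-L)$, whence
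\[
-V\otimes V(g)=\tfrac12v\otimes v(L)+\tfrac12\tilde v\otimes\tilde v(\bar L)+v\otimes\tilde v(L').
\]
The constant $\log(-i)$ contributes $\pi i\nu^2/2$ to \eqref{L}. Thus $e^{\mathcal L_{\mathcal E}}=\tau^{\loc}e^{-Q_N}$.
\end{proof}

\paragraph{The limit of the data.}
Call $V$ \emph{admissible} if it is neutral or if $X$ is non-parabolic. Average the Poisson kernels of circles close to $\partial B$. This gives a smooth density $\rho_V$, compactly supported in $B$, with $V(f)=\int f\rho_V$ for all harmonic $f$. It is linear in $V$ and bounded on polydiscs.

For admissible $V$ the functional $df\mapsto\int f\rho_V$ is bounded on $dC_c^\infty(X)$. In the neutral case this follows from the Poincar\'e inequality in $B$. In the other case it follows from the existence of the Green function. Let $\varphi_V$ be the form in the range of $\Pi$ which represents this functional. It is linear in $V$ and bounded on polydiscs. Since $\Pi_N\varphi_V=\frac1{2\pi}\,d\int G_N\rho_V$, we have
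\begin{equation}\label{lim}
\beta^N_V(\gamma)=e^{-2\pi i\langle\Pi_N\sigma_\gamma,\varphi_V\rangle},\qquad
Q_N(V)=2\pi\langle\Pi_N\varphi_V,\varphi_V\rangle+\iint\log|w-w'|\,\rho_V\rho_V .
\end{equation}
Hence the limits $\beta_V=\lim\beta^N_V$ and $Q=\lim Q_N$ exist. They are given by \eqref{lim} with $\Pi$ in place of $\Pi_N$, so they do not depend on the exhaustion. For real $V$ the homomorphism $\beta_V$ is unitary.

The \emph{theta series} of $X$ is
\begin{equation}\label{series}
\sum_{\gamma\in H_1(X)}\chi(\gamma)\,\beta_V(\gamma)\,e^{-\frac\pi2\|\eta_\gamma\|^2}.
\end{equation}

\section{The theta measure}

Let $\HH$ be the space of real square-integrable harmonic forms on $X$. It is a complex Hilbert space, with $*$ as multiplication by $i$. Its product is
\[
(\eta,\eta')=\langle\eta,\eta'\rangle+i\int\eta\wedge\eta' ,
\]
which is linear in the second argument.

For neutral $V$ let $\ell_V(\eta)$ be the value of $V$ on a primitive of $\eta$ in $B$. This is a bounded real-linear functional $\HH\to\mathbb C$, and $\beta_V(\gamma)=e^{2\pi i\ell_V(\eta_\gamma)}$. Every bounded real-linear functional $\ell$ can be written uniquely as
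\begin{equation}\label{zeta}
2\pi i\,\ell(\eta)=\pi(\zeta',\eta)-\pi(\eta,\zeta),\qquad \zeta,\zeta'\in\HH .
\end{equation}
It is real-valued if and only if $\zeta=\zeta'$. For $\ell=\ell_V$, the vector $\zeta$ is a complex-linear function of $v$ alone, and $\zeta'$ depends on $\tilde v$ alone. The vectors $\zeta(v)$ are dense in $\HH$, even if only finitely many $t_{1,j}$ are allowed to be nonzero. Indeed, a form orthogonal to all of them has zero Taylor series at $P_1$.

\begin{proposition}\label{measure}
For each $\ell$ there is a unique complex measure $\Theta_\ell$ on $\J$ with
\[
\int\overline{\chi(\gamma)}\,d\Theta_\ell=\exp\bigl(-\tfrac\pi2\|\eta_\gamma\|^2+2\pi i\,\ell(\eta_\gamma)\bigr),\qquad\gamma\in H_1(X).
\]
It has the following properties.
\begin{itemize}
\item[$1^0$.] In the total variation norm, $\Theta_\ell$ is holomorphic in $\ell$ and bounded on bounded sets.
\item[$2^0$.] The measure $\mu=\Theta_0$ is a probability measure. For real $\ell$, the measure $\Theta_\ell$ is a translate of $\mu$ and is equivalent to $\mu$.
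\item[$3^0$.] Let $\ell_1,\ell_2$ be the real functionals given by the pairs $(\zeta,\zeta)$ and $(\zeta',\zeta')$. For every Borel set $\mathcal A$,
\begin{equation}\label{cs}
|\Theta_\ell(\mathcal A)|^2\le e^{\pi\|\zeta-\zeta'\|^2}\,\Theta_{\ell_1}(\mathcal A)\,\Theta_{\ell_2}(\mathcal A).
\end{equation}
In particular, $\Theta_\ell$ is absolutely continuous with respect to $\mu$.
\item[$4^0$.] The translations by $\beta_V$, with $V$ real and neutral, act ergodically on $(\J,\mu)$.
\end{itemize}
\end{proposition}

\begin{proof}
The Fock space of $\HH$ is spanned by vectors $\mathsf e_\zeta$, holomorphic in $\zeta$, with $(\mathsf e_{\zeta'},\mathsf e_\zeta)=e^{\pi(\zeta',\zeta)}$. The Weyl operators
\begin{equation}\label{weyl}
W(\eta)\,\mathsf e_\zeta=e^{-\frac\pi2\|\eta\|^2-\pi(\eta,\zeta)}\,\mathsf e_{\zeta+\eta}
\end{equation}
are unitary, strongly continuous in $\eta$, and act irreducibly. They satisfy
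\[
W(\eta)W(\eta')=e^{-\pi i\int\eta\wedge\eta'}\,W(\eta+\eta').
\]
By \eqref{pyth} the operators $W(\eta_\gamma)$ commute and obey the same relations as the values of a characteristic. So $W(\eta_\gamma)=\int\overline{\chi(\gamma)}\,d\Lambda(\chi)$ for a projection-valued measure $\Lambda$ on $\J$. Put
\[
\Theta_\ell(\mathcal A)=e^{-\pi(\zeta',\zeta)}\bigl(\mathsf e_{\zeta'},\Lambda(\mathcal A)\mathsf e_\zeta\bigr).
\]
By \eqref{zeta} and \eqref{weyl} this measure has the required Fourier coefficients, and these determine it. Property $1^0$ is immediate, and \eqref{cs} is the Cauchy--Schwarz inequality.

A real $\ell$ multiplies the Fourier coefficients of $\mu$ by a unitary character, so it translates $\mu$. For the equivalence we use the usual argument for analytic measures \cite{Bo}. Write $\Theta_{z\ell}=\sum_jz^j\lambda_j$ and put $\lambda=\sum_j|\lambda_j|$. For $\lambda$-almost every $\chi$ the density $\sum_jz^j\,d\lambda_j/d\lambda$ is a nonzero entire function of $z$. By Fubini's theorem, $\Theta_{x\ell}$ is equivalent to $\lambda$ for almost every real $x$. Choose $x$ such that this holds for both $x$ and $x+1$. Translating back by $x\ell$, we get $\mu\sim\Theta_\ell$. This proves $2^0$ and $3^0$.

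It follows that $\Lambda$ and $\mu$ have the same null sets. Conjugation by $W(\zeta)$ translates $\Lambda$. So if $\mathcal A$ is invariant modulo null sets, then $\Lambda(\mathcal A)$ commutes with $W(\zeta(v))$ for all $v$. By density and irreducibility it equals $0$ or $1$.
\end{proof}

Any admissible $V$ can be written as $\nu V_P+V'$ with $V'$ neutral. We define
\[
\Theta_V(\mathcal A)=\Theta_{\ell_{V'}}(\mathcal A\,\beta_{V_P}^{\,\nu}).
\]
The Fourier series of $\Theta_V$ is \eqref{series}. For real $V$ we have $\Theta_{V+V''}(\mathcal A)=\Theta_{V''}(\mathcal A\beta_V)$. Thus the real flows act on characteristics by translations, as they do on a Jacobian.

\section{Tau-function of an open Riemann surface}

For a complex measure $\lambda$, the symbol $d\lambda/d\mu$ denotes the density of its absolutely continuous part.

Consider a tau-function with $\tau(0)\neq0$ as a function of finitely supported times $t_{1,j}$, the other variables being zero. We say that it has \emph{finite type} if the derivative of $\log\tau$ is an affine function for all directions in a subspace of finite codimension. The solutions of Proposition \ref{compact} have finite type: take the kernel of $v\mapsto v(A)$.

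\begin{theorem}\label{main}
Let $X$ be any open Riemann surface with $n$ marked points and local parameters. There is a measurable family of entire functions $\tau_\chi$, $\chi\in\J$, such that for each admissible $V$
\begin{equation}\label{tau}
\tau_\chi(V)=\tau^{\loc}(V)\,e^{-Q(V)}\,\frac{d\Theta_V}{d\mu}(\chi)\qquad\text{$\mu$-almost everywhere}.
\end{equation}
For $\mu$-almost every $\chi$ the following statements hold.
\begin{itemize}
\item[$1^0$.] We have $\tau_\chi(0)=1$. For every $\tilde v$ with $\sum\tilde s_a=0$, the function $v\mapsto\tau_\chi(v,\tilde v)$ solves the $n$-component universal hierarchy.
\item[$2^0$.] If $X$ is non-parabolic, then $\tau_\chi$ solves the $2n$-component universal hierarchy, with $\nu\in\ZZ$.
\item[$3^0$.] If $X$ has infinite genus, then $\tau_\chi$ is not of finite type.
\end{itemize}
\end{theorem}

We prove the theorem in four steps. The first three show that $\tau_\chi$ is a limit of the solutions from Proposition \ref{double}.

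\paragraph{Step 1. Subsurfaces and Gaussian noise.}
Let $\Xi$ be the centered Gaussian process on real square-integrable forms with $\EE\,\Xi(\omega)\Xi(\omega')=\langle\omega,\omega'\rangle$. Denote its law by $\mathbb P$, and extend $\Xi$ linearly to complex forms. Given $\chi\in\J$, define a random characteristic $\chi_N\in\J_N$ by
\[
\chi_N(\gamma)=\chi(\gamma)\exp\bigl(i\sqrt\pi\,\Xi(\kappa^N_\gamma)\bigr).
\]
For a complex measure $\lambda$ on $\J$, let $K_N\lambda$ be the image of $\lambda\otimes\mathbb P$ under the map $\chi_N$. Put
\[
\varphi^N_V=(\Pi-\Pi_N)\varphi_V,\qquad
Y_N(V)=\exp\bigl(-2\sqrt\pi\,\Xi(\varphi^N_V)-2\pi\langle\varphi_V^N,\varphi_V^N\rangle\bigr).
\]

\begin{lemma}\label{noise}
The measure $\Theta^N_V=\theta_N(\chi,V)\,d\chi$ on $\J_N$ is the image of $\Theta_V\otimes Y_N(V)\mathbb P$ under $\chi_N$. In particular, $\mu_N=\theta_N(\chi)\,d\chi$ equals $K_N\mu$.
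\end{lemma}

\begin{proof}
We compare Fourier coefficients. The Gaussian integral gives
\[
\EE\bigl[e^{-i\sqrt\pi\,\Xi(\kappa^N_\gamma)}\,Y_N(V)\bigr]
=\exp\bigl(-\tfrac\pi2\|\kappa_\gamma^N\|^2+2\pi i\langle\kappa^N_\gamma,\varphi_V\rangle\bigr).
\]
By \eqref{pyth} and \eqref{lim}, this is the ratio of the coefficients of $\chi(\gamma)$ in \eqref{thetaN} and \eqref{series}.
\end{proof}

So $\theta_N\ge0$. Being real-analytic and nonzero, $\theta_N$ is positive almost everywhere.

The norms of $\varphi^N_V$ are bounded on polydiscs. They tend to zero uniformly on bounded subsets of finite-dimensional spaces of admissible $V$. Consequently:
\begin{itemize}
\item[(a)] $\|\Theta_V^N\|\le\|\Theta_V\|\,\EE|Y_N(V)|$ is bounded on each polydisc, uniformly in $N$;
\item[(b)] $\|\Theta^N_V-K_N\Theta_V\|\le\|\Theta_V\|\,\EE|Y_N(V)-1|\to0$, uniformly on such finite-dimensional sets.
\end{itemize}

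\paragraph{Step 2. Differentiation of measures.}
From now on probabilities refer to $\mu\otimes\mathbb P$. Under this measure $\chi_N$ has the law $\mu_N$.

\begin{lemma}\label{diff}
For every complex measure $\lambda$ on $\J$,
\[
\frac{dK_N\lambda}{d\mu_N}(\chi_N)\longrightarrow\frac{d\lambda}{d\mu}(\chi)\qquad\text{in probability}.
\]
\end{lemma}

\begin{proof}
Denote the left side by $h_N$. Let $p$ be a finite linear combination of the functions $\chi(\gamma)$. Since $\|\kappa_\gamma^N\|\to0$, we have $\EE_\Xi|p(\chi_N)-p(\chi)|\to0$ uniformly in $\chi$. Such polynomials are dense in $C(\J)$.

Suppose first that $\lambda=h\mu$. Then $h_N=\EE[h(\chi)\mid\chi_N]$, and therefore
\[
\EE|h_N-h(\chi)|\le2\|h-p\|_{L^1(\mu)}+2\,\EE|p(\chi_N)-p(\chi)| .
\]
So $h_N\to h(\chi)$ in $L^1$.

Suppose next that $\lambda$ is singular. Given $\varepsilon>0$, choose $p$ with $0\le p\le1$, $\int p\,d|\lambda|<\varepsilon$ and $\int(1-p)\,d\mu<\varepsilon$. Then
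\[
\EE\min(|h_N|,1)\le\EE\bigl[p(\chi_N)|h_N|+1-p(\chi_N)\bigr]
\le\int p\,dK_N|\lambda|+\int(1-p)\,d\mu_N .
\]
The right side is less than $2\varepsilon$ for large $N$. So $h_N\to0$ in probability. The general case follows by the Lebesgue decomposition.
\end{proof}

\paragraph{Step 3. Passage to the limit.}
Fix an admissible value of $\nu$, and eliminate $s_1$ and $\tilde s_1$. Expand in monomials $V^I$ in the remaining variables:
\[
e^{-Q(V)}\Theta_V=\sum_I\lambda_IV^I,\qquad e^{-Q_N(V)}\Theta^N_V=\sum_I\lambda^N_IV^I .
\]
Let $r<r'<1$. By (a), \eqref{lim} and the Cauchy estimates on $\PP(2C,r')$,
\begin{equation}\label{dom}
\bigl(\|\lambda_I\|+\|\lambda^N_I\|\bigr)\sup_{\PP(C,r)}|V^I|\le C'\varepsilon_I ,
\end{equation}
with $C'$ independent of $N$. Here $\varepsilon_I$ is the value of $V^I$ at the point where every $s$-variable is $\frac12$ and every time with index $j$ is $\frac12(r/r')^j$. The sum $\sum_I\varepsilon_I$ is a convergent product of geometric series.

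It follows that the series
\[
\tau_\chi(V)=\tau^{\loc}(V)\sum_I\frac{d\lambda_I}{d\mu}(\chi)\,V^I
\]
is entire for almost every $\chi$. It satisfies \eqref{tau}, and $\tau_\chi(0)=1$.

By (b) and Cauchy's formula, $\|\lambda_I^N-K_N\lambda_I\|\to0$ for each $I$. Lemma \ref{diff} then shows that $(d\lambda_I^N/d\mu_N)(\chi_N)\to(d\lambda_I/d\mu)(\chi)$ in probability. The bound \eqref{dom} controls the tails of both series in mean. Hence on every polydisc
\[
\sup_V\Bigl|\tau^{\loc}(V)\,e^{-Q_N(V)}\frac{\theta_N(\chi_N,V)}{\theta_N(\chi_N)}-\tau_\chi(V)\Bigr|\longrightarrow0\qquad\text{in probability}.
\]
A diagonal subsequence converges almost surely, uniformly on all polydiscs and for all admissible $\nu$.

By Proposition \ref{double}, each approximating function solves the $2n$-component hierarchy. For frozen $\tilde v$ it solves the $n$-component hierarchy, whose relations involve only neutral $V$. In each relation \eqref{bil} the arguments of $\tau$ stay in a fixed polydisc, so the relation passes to the limit. The limit depends only on $\chi$. Fubini's theorem now gives $1^0$ and $2^0$.

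\paragraph{Step 4. Infinite genus.}
For $\zeta\in\HH$ let $F_\chi(\zeta)$ be the density of the measure $(\mathsf e_0,\Lambda(\cdot)\mathsf e_\zeta)$ with respect to $\mu$. On any finite-dimensional complex subspace it has a version which is entire in $\zeta$, with $F_\chi(0)=1$. By \eqref{weyl},
\begin{equation}\label{qp}
F_\chi(\zeta+\eta_\gamma)=\overline{\chi(\gamma)}\,e^{\frac\pi2\|\eta_\gamma\|^2+\pi(\eta_\gamma,\zeta)}F_\chi(\zeta).
\end{equation}
The function $\tau_\chi(v,0)$ is $F_\chi(\zeta(v))$ times the exponential of a quadratic form.

Let $C_d$ be the $d$-th differential of $\log F_\chi$ at $0$. It is a polynomial in the differentials of $F_\chi$, and these are continuous multilinear maps from $\HH$ to $L^1(\mu)$. So $C_d(\zeta_1,\dots,\zeta_d)$ depends continuously on its arguments, in the sense of convergence in measure.

Suppose that $\tau_\chi$ has finite type, with codimension at most $p$, for all $\chi$ in a set $\mathcal A$ of positive measure. Consider the matrix with entries $C_d(\zeta_1,\dots,\zeta_d)$, $d\ge3$. Its rows are labelled by $\zeta_1$ and its columns by $(d,\zeta_2,\dots,\zeta_d)$. On $\mathcal A$ its minors of order $p+1$ vanish for arguments from the dense set of vectors $\zeta(v)$. By continuity, they vanish almost everywhere on $\mathcal A$ for any given arguments.

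Take $h>2p$ pairs of cycles with the standard symplectic intersection matrix. Let $M_0$ and $M$ be the real and the complex span of their forms $\eta_\gamma$. For almost every $\chi\in\mathcal A$ there is a complex subspace $M'\subset M$ of codimension at most $p$ such that
\[
\partial_u\log F_\chi(\zeta)=C_1(u)+C_2(u,\zeta),\qquad u\in M',\ \zeta\in M .
\]
Together with \eqref{qp}, this gives $C_2(u,\eta)=\pi(\eta,u)$ for $u\in M'$ and $\eta\in M_0$. Since $C_2$ is symmetric, the symplectic form $\operatorname{Im}(\cdot,\cdot)$ vanishes on $M'\cap M_0$. But this subspace has dimension at least $2h-2p>h$, while $M_0$ is symplectic of dimension $2h$. This contradiction proves $3^0$ and completes the proof of the theorem.

\paragraph{The compact case.}
Let $X$ be a compact curve $\Gamma$ with one point removed. Then $\HH$ has finite dimension, and the forms $\eta_\gamma$ make up the period lattice. Equation \eqref{qp} is the functional equation of a theta-function of the principal polarization, and it determines $F_\chi$. Up to the exponential of a linear form,
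\[
F_\chi=e^{\frac\pi2(z,(\operatorname{Im}T)^{-1}z)}\,\frac{\theta(Z+z)}{\theta(Z)},\qquad z=v(A),
\]
and $Z$ runs over the Jacobian as $\chi$ runs over $\J$. Modulo functions of one variable, $G_N$ tends to
\[
-\log|E(x,y)|+\pi\bigl(y',(\operatorname{Im}T)^{-1}y'\bigr),\qquad y'=\operatorname{Im}\bigl(A(x)-A(y)\bigr).
\]
The contribution of the second term to $e^{-Q}$ cancels the exponential in $F_\chi$. So $\tau_\chi(v,0)$ is the solution of \cite{KZ}, up to the exponential of a linear form.

\section{Almost periodic solutions of the multi-component Toda hierarchy}

The $n$-component Toda hierarchy is the part of the $2n$-component hierarchy near the locus $\tilde s=-s$, as explained in \cite[section 6.2]{KZ}. In this section $X$ is non-parabolic and \emph{regular}, which means that its Green function tends to zero at infinity.

For a unitary character $\beta$ of $H_1(X)$ put
\[
\mathsf m(\beta)=\sup|f(P)| .
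\]
The supremum is over multivalued holomorphic functions on $X$ with multipliers $\beta$ and $|f|\le1$. Let $\mathsf m_N(\beta)$ be the same quantity for $R_N$. By normal families, $\mathsf m_N\to\mathsf m$. Consider the condition
\begin{equation}\label{dct}
\mathsf m(\beta)\to1\quad\text{as}\quad\beta\to1 .
\end{equation}
By results of Widom, Hayashi and Hasumi, it means that $X$ is of Widom type and satisfies the direct Cauchy theorem \cite{W,Has}. We use only \eqref{dct} itself. It holds, for example, for complements of homogeneous subsets of the real line \cite{SY}.

The function $\theta_N$ is strictly positive on $\J_N$ \cite[Ch.~VI]{Fay}. We regard
\[
\Phi_N(\chi,V)=\theta_N(\chi,V)/\theta_N(\chi)
\]
as a function of $\chi\in\J$.

\begin{theorem}\label{ap}
The functions $\Phi_N$ converge uniformly on $\J\times\PP$ for every polydisc $\PP$ if and only if \eqref{dct} holds. In that case the limit $\Phi$ has the following properties.
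\begin{itemize}
\item[$1^0$.] The function $\Phi(\cdot,V)$ is continuous, and $\Theta_V=\Phi(\cdot,V)\mu$. For every $\chi\in\J$ the function $\tau^{\loc}e^{-Q}\Phi(\chi,\cdot)$ solves the $2n$-component hierarchy.
\item[$2^0$.] For real $V$ and any $V'$,
\begin{equation}\label{cocycle}
\Phi(\chi,V)>0,\qquad \frac{\Phi(\chi,V+V')}{\Phi(\chi,V)}=\Phi(\chi\beta_V,V').
\end{equation}
Hence these quotients and all logarithmic derivatives of $\Phi$ are Bohr almost periodic functions of real $V$.
\item[$3^0$.] The frequencies of the quotient with $V'=V_P$ generate a group isomorphic to $H_1(X)$.
\end{itemize}
\end{theorem}

\paragraph{Szeg\H o kernels.}
We use the following facts from \cite[Ch.~VI]{Fay}. Holomorphic half-differentials on $R_N$ with given unimodular multipliers form a Hardy space, with $\|f\|^2=\frac1{2\pi}\int_{\partial R_N}|f|^2$. These spaces $H^2_\chi$ are labelled by $\chi\in\J_N$. In the notation of Proposition \ref{double}, the reproducing kernel $S_\chi(x,y)$ of $H^2_\chi$ equals
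\[
\frac{\theta(Z+A(x)-A(\bar y))}{\theta(Z)\,E(x,\bar y)}
\]
up to a unimodular constant. In the coordinate $w$ this gives
\begin{equation}\label{sz}
S_\chi(x,x)=e^{-g_N(x,x)}\,\Phi_N(\chi,V_x),\qquad x\in B .
\end{equation}

The multipliers can be read off from the kernel. A product of elements of $H^2_\chi$ and $H^2_{\chi'}$ is a differential with multipliers $(\chi\chi')^{-1}$. Multiplication by a function $f$ with multipliers $\beta$ and $|f|\le1$ is a contraction from $H^2_\chi$ to $H^2_{\chi\beta^{-1}}$. Therefore
\begin{equation}\label{harn}
\Phi_N(\chi\beta^{-1},V_x)\ge|f(x)|^2\,\Phi_N(\chi,V_x).
\end{equation}

Put $\alpha_N=\beta^N_{V_P}$ and $\Phi_N(\chi)=\Phi_N(\chi,V_P)=\theta_N(\chi\alpha_N)/\theta_N(\chi)$. Since $\theta_N(\chi^{-1})=\theta_N(\chi)$,
\begin{equation}\label{dual}
\Phi_N(\chi)\,\Phi_N\bigl((\chi\alpha_N)^{-1}\bigr)=1 .
\end{equation}
The next lemma is a form of Abrahamse's theorem \cite{Ab}; for plane domains it is stated in \cite{EY}.

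\begin{lemma}\label{abr}
$\mathsf m_N(\beta)^2=\inf_\chi\Phi_N(\chi\beta^{-1})/\Phi_N(\chi)$.
\end{lemma}

\begin{proof}
One inequality is \eqref{harn}. For the other we use the duality between $H^\infty$ and $H^1$ on a bordered surface \cite{W}. It says that $\mathsf m_N(\beta)=\inf\frac1{2\pi}\int_{\partial R_N}|\omega|$. Here $\omega$ runs over differentials with multipliers $\beta^{-1}$ which are holomorphic on $\overline{R_N}$ except for a simple pole at $P$ with residue of modulus one. We may assume that $\omega$ has no zeros on the boundary.

Let $b_x$ be the multivalued holomorphic function with $|b_x|=e^{-G_N(\cdot,x)}$. The multipliers of $b_P$ are $\alpha_N$. Let $b$ be the product of the functions $b_x$ over the zeros of $\omega$. Put $f_1=(\omega b_P/b)^{1/2}$ and $f_2=bf_1$.

Then $f_1\in H^2_\chi$ for some $\chi$, and $f_2\in H^2_{\chi'}$ with $\chi'=(\chi\beta^{-1}\alpha_N)^{-1}$. Moreover, $|f_1|=|f_2|$ on the boundary, and $|f_1f_2|=e^{-g_N(P,P)}$ at $P$. By \eqref{sz} and \eqref{dual},
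\[
\frac1{2\pi}\int_{\partial R_N}|\omega|=\|f_1\|\,\|f_2\|\ge\bigl(\Phi_N(\chi)\Phi_N(\chi')\bigr)^{-1/2}
=\Bigl(\frac{\Phi_N(\chi\beta^{-1})}{\Phi_N(\chi)}\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\paragraph{Necessity.}
Suppose that $\Phi_N(\chi)\to\Phi(\chi)$ uniformly. The limit is continuous, and by \eqref{dual} it is bounded away from zero. Lemma \ref{abr} gives
\begin{equation}\label{minf}
\mathsf m(\beta)^2=\inf_\chi\Phi(\chi\beta^{-1})/\Phi(\chi).
\end{equation}
Now \eqref{dct} follows from the uniform continuity of $\Phi$.

\paragraph{Density of the flows.}
We claim that $\eta_\gamma\ne0$ for $\gamma\neq0$. If $\eta_\gamma=0$, then $\sigma_\gamma=df$, where $f$ is the Green potential of a compactly supported density. By regularity, $f$ tends to zero at infinity. It is locally constant outside some $R_N$, so it vanishes there. Hence $\gamma=0$.

Thus for $\gamma\neq0$ the map $V\mapsto\beta_V(\gamma)$ is nontrivial on real neutral $V$. By Pontryagin duality, these $\beta_V$ are dense in the character group. They preserve the class of $\mu$, so the support of $\mu$ is all of $\J$.

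\paragraph{Sufficiency.}
Assume \eqref{dct}. If $|f|\le1$ on $X$ and $|f(P)|$ is close to $1$, then $|f|$ is close to $1$ on $B$. Apply \eqref{harn} to $\beta$ and $\beta^{-1}$. It shows that the functions
\[
\Psi_N(\chi,x)=\log\Phi_N(\chi,V_x)=\log\theta_N(\chi\beta^N_{V_x})-\log\theta_N(\chi)
\]
are equicontinuous in $\chi$, uniformly in $N$ and $x\in B$. They have zero Haar mean and $\J$ is connected, so they are uniformly bounded.

The kernels $S_\chi(x,y)$ are holomorphic in $(x,\bar y)$ and satisfy $|S_\chi(x,y)|^2\le S_\chi(x,x)S_\chi(y,y)$. The functions $g_N$ converge with all derivatives. So by \eqref{sz} all $x$-derivatives of $\Psi_N$ are uniformly bounded on compact subsets of $B$. Fix a closed disc $B'\subset B$ whose interior contains all $\overline{D_a}$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $\Psi_N$ and $d_x\Psi_N$ converge uniformly on $\J\times B'$. We work along such a subsequence.

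Consider the harmonic forms
\[
j^N_\chi=\frac{2\pi i}{\theta_N(\chi)}\sum_{\gamma}\chi(\gamma)\,e^{-\frac\pi2\|\eta^N_\gamma\|^2}\,\eta^N_\gamma .
\]
The differential $d_x\Psi_N(\chi,x)$ is the value at $x$ of $j^N_{\chi'}$, where $\chi'=\chi\beta^N_{V_x}$. For each $\gamma$ the numbers $\beta^N_{V_x}(\gamma)$ converge uniformly in $x\in B'$. Hence $j^N_\chi$ converges uniformly on $\J\times B'$. For real neutral $V$ we have
\[
\log\Phi_N(\chi,V)=\int_0^1\ell_V\bigl(j^N_{\chi\beta^N_{\varepsilon V}}\bigr)\,d\varepsilon .
\]
So these logarithms converge uniformly in $\chi$, and they are uniformly bounded on the real part of each polydisc.

Now apply \eqref{cs} to the surface $R_N$. It bounds $|\Phi_N(\chi,V)|^2$, for complex neutral $V$, by a constant times the product of the values at two real points of the same polydisc. The constant does not depend on $N$, because $\ell_V$ is bounded by the $L^2$-norm over $B$. By Vitali's theorem, the Taylor coefficients of $\Phi_N$ converge uniformly in $\chi$. The estimate used for \eqref{dom} then gives uniform convergence on $\J\times\PP$ for $\nu=0$. The other values of $\nu$ follow from the identity
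\[
\Phi_N(\chi,V+V_P)=\Phi_N(\chi)\,\Phi_N(\chi\alpha_N,V).
\]

It remains to identify the limit $\Phi$. The Fourier coefficients of the measures $\theta_N(\chi,V)\,d\chi$ on $\J$ converge to those of $\Theta_V$. In particular, $\theta_N\,d\chi\to\mu$ weakly. Uniform convergence then gives $\Phi(\cdot,V)\mu=\Theta_V$. Since $\Phi(\cdot,V)$ is continuous and $\mu$ has full support, $\Phi$ does not depend on the subsequence. So the whole sequence converges.

Statement $1^0$ now follows from Proposition \ref{double}. The identity in \eqref{cocycle} is the limit of the same identity for $\Phi_N$, and positivity follows from the bounds on the logarithms. The right side of \eqref{cocycle} is a continuous function on a compact group, composed with the homomorphism $V\mapsto\beta_V$. This proves $2^0$.

Finally, suppose that $\Phi(\chi\beta^{-1})=\Phi(\chi)$ for all $\chi$. Then $\mathsf m(\beta)=1$ by \eqref{minf}, and $\beta=1$ by the maximum principle. So the Fourier spectrum of $\Phi(\cdot,V_P)$ generates $H_1(X)$. By the density of the flows, distinct classes $\gamma$ give distinct frequencies. This proves $3^0$ and the theorem.

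\section{Conclusions}

The formula ``theta-function times the exponential of a quadratic form'' gives solutions of the universal hierarchy on every Riemann surface, once the theta series is read as a measure. Neither compactness, nor convergence of the series, nor the Widom condition is needed. The torus $\J$ takes the place of the Jacobian. The real flows act on it by translations, ergodically with respect to $\mu$, and the theta quotient is their Radon--Nikodym cocycle. On regular non-parabolic surfaces, condition \eqref{dct} is exactly what makes the approximation uniform. It yields almost periodic solutions for all characteristics, and these are not quasi-periodic when $H_1(X)$ is infinitely generated.

Three questions remain open. First, for $\nu\ne0$ we have not excluded that $\Theta_V$ is singular with respect to $\mu$ when \eqref{dct} fails. The tau-function would then vanish for that value of $\nu$, and a geometric criterion for this is lacking. Second, Theorem \ref{main} says nothing about characteristics in a $\mu$-null set, and such a set may have full Haar measure. Third, it would be desirable to allow marked points on the ideal boundary, as the periodic problem for the KP equation requires.

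\end{document}
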